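\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}

\title[Compactness and ground states]{Compactness of the set of standing waves and existence of ground states for the Schr\"odinger-Poisson equation with $2<p<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
$$-\Delta u+u+\lambda\,(|x|^{-1}\ast|u|^2)\,u=|u|^{p-2}u\quad\mbox{in }\R^3$$
in the range $2<p<3$, where the existence of a ground state has remained open. For every $\lambda>0$ we prove that the set of all its $H^1$ solutions, with no assumption of symmetry, sign or minimality, is compact up to translations. Hence a ground state exists as soon as there is a nontrivial solution. As $\lambda\to0$, the largest mass of a solution lies between $\exp(c/\lambda)$ and $\exp(C\lambda^{-1}\log\lambda^{-1})$. The Coulomb kernel is exactly borderline: for the kernel $|x|^{-\beta}$, compactness holds when $\beta\le1$ and fails when $\beta>1$.
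\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Schr\"odinger-Poisson equation
\begin{equation}\label{eq}
-\Delta u+u+\lambda\phi_u u=|u|^{p-2}u\ \ \mbox{in }\R^3,\qquad \phi_u=|x|^{-\beta}\ast|u|^2,
\end{equation}
where $\lambda>0$, $p\in(2,6)$ and $\beta\in(0,3)$. The main case is the Coulomb kernel $\beta=1$, which we assume in the discussion of earlier work. A solution $u$ gives a standing wave $\Psi=e^{it}u$ of
$$i\partial_t\Psi+\Delta\Psi-\lambda\phi_\Psi\Psi+|\Psi|^{p-2}\Psi=0 .$$
For $p=\frac83$ this is Slater's local approximation of the Hartree-Fock equations, see \cite{CDSS,Li}. The solutions of \eqref{eq} in $H^1(\R^3,\mathbb C)$ are the critical points of the action
$$I_\lambda(u)=\frac12\int_{\R^3}\big(|\nabla u|^2+|u|^2\big)dx+\frac\lambda4\int_{\R^3}\phi_u|u|^2dx-\frac1p\int_{\R^3}|u|^pdx .$$
We denote by $\cS_\lambda$ the set of nonzero solutions. A \emph{ground state} is a minimizer of $I_\lambda$ on $\cS_\lambda$.

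When $3<p<6$ the picture resembles that of the case $\lambda=0$ \cite{BL}. For every $\lambda>0$ there are a positive radial solution \cite{DM,R}, a sequence of radial solutions with unbounded action \cite{AR}, and a ground state \cite{AP}.

The range $2<p<3$, which contains the Slater exponent, is different. There is no nontrivial solution when $\lambda$ is large \cite{Ki,R}. When $\lambda$ is small, Ruiz \cite{R} found two positive radial solutions, one of them with negative action. As $\lambda\to0$ one finds arbitrarily many radial solutions \cite{AR}, and solutions with arbitrarily many bumps \cite{DW}. For small $\lambda$ the action is bounded from below on radial functions. It is not bounded from below on $H^1(\R^3)$, as one sees by adding distant copies of a function with negative action, see \cite{R,R2}. The minimization on a Nehari-Pohozaev manifold used in \cite{AP} breaks down. Ground states have been obtained for non-autonomous variants whose action is bounded from below \cite{Wu}. For \eqref{eq} itself their existence has, as far as we know, remained open, and it was not known whether $\inf_{\cS_\lambda}I_\lambda>-\infty$.

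The obstacle is the possibility of solutions made of very many bumps. In related minimization problems such configurations are excluded by cutting them into pieces and comparing energies \cite{FKN,LO,MMR}. This argument says nothing about critical points. Our argument instead resembles one of Jeanjean and Luo \cite{JL}. For $3\le p\le\frac{10}3$ they exclude all critical points of small mass by bounding the Coulomb term \emph{from below} in the Pohozaev functional, which then cannot vanish. We work with a Pohozaev functional built on a vector field adapted to the solution, and we use it to exclude all critical points of large size.

Let
$$p_\beta=2+\frac4{5-\beta}$$
be the Coulomb-Sobolev exponent of \cite{BFV,MMV}. Note that $p_1=3$.

\begin{thm}\label{th1}
Let $0<\beta\le1$ and $2<p<p_\beta$.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $\lambda>0$ and all $u\in\cS_\lambda$,
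$$\|u\|_{H^1}^2\le\exp\Big(\frac C\lambda\log\big(2+\tfrac1\lambda\big)\Big).$$
\item[(ii)] For each $\lambda_0>0$ there is $C_0>0$ such that every $u\in\cS_\lambda$ with $\lambda\ge\lambda_0$ satisfies, for some $x_*\in\R^3$,
$$|u(x)|+|\nabla u(x)|\le C_0\,e^{-|x-x_*|/2}\quad\mbox{for all }x\in\R^3 .$$
\item[(iii)] If $\lambda_j\to\lambda>0$ and $u_j\in\cS_{\lambda_j}$, then, up to a subsequence and to translations, $u_j$ converges in $H^1(\R^3)$ to an element of $\cS_\lambda$.
\end{itemize}
\end{thm}

This settles the question of ground states.

\begin{thm}\label{th2}
Let $0<\beta\le1$ and $2<p<p_\beta$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a ground state whenever it has a nontrivial solution. This is the case for all small $\lambda>0$.
\item[(ii)] The set of $\lambda>0$ for which a ground state exists is closed in $(0,\infty)$ and has a largest element $\lambda^*$.
\end{itemize}
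\end{thm}

\begin{remark}
The restriction on $p$ is needed: by \cite{AR}, $\cS_\lambda$ is unbounded for $\beta=1$ and every $p\in(3,6)$. It is also unbounded for $\lambda=0$ \cite{BL}. Thus, for $p<3$, an arbitrarily weak Coulomb repulsion makes the set of solutions compact up to translations.
\end{remark}

\begin{remark}
Let $\beta=1$ and $2<p<3$. The function $v(x)=\omega^{1/(p-2)}u(\sqrt\omega\,x)$ solves $-\Delta v+\omega v+\phi_vv=|v|^{p-2}v$ exactly when $u$ solves \eqref{eq} with $\lambda=\omega^{2(3-p)/(p-2)}$. Hence, given $\omega_0>0$, this equation has no solution with $\omega\ge\omega_0$ and prescribed mass $\|v\|_2^2$ once that mass is large enough.

Theorem \ref{th1} (ii) also bounds the winding number $\nu$ of a vortex $u=v(r,x_3)e^{i\nu\vartheta}\in\cS_\lambda$. Indeed $|u|\ge1$ on some circle around the axis, by Lemma \ref{lm-sup}. The radius $r_0$ of this circle is bounded by (ii), and $|\nabla u|\ge|\nu|/r_0$ on it.
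\end{remark}

Our second aim is to show that neither the condition $\beta\le1$ nor the exponential size of the bound can be avoided.

\begin{thm}\label{th3}
Let $0<\beta<3$ and $2<p<6$. There are $\eps_0,c>0$ such that, whenever $k\ge2$ and
$$\lambda\sum_{j=1}^kj^{-\beta}\le\eps_0,$$
equation \eqref{eq} has a positive solution $u$ with $\|u\|_2^2\ge ck$.
\end{thm}

These solutions have $k$ bumps, located at the vertices of a regular polygon. Combining Theorems \ref{th1} and \ref{th3} we obtain

\begin{thm}\label{th4}
Let $0<\beta<3$ and $2<p<p_\beta$.
\begin{itemize}
\item[(i)] $\cS_\lambda$ is bounded in $H^1(\R^3)$ for every $\lambda>0$ if and only if $\beta\le1$.
\item[(ii)] If $\beta=1$, there are $c,C>0$ such that, for small $\lambda>0$,
$$\frac c\lambda\le\log\Big(\max_{u\in\cS_\lambda}\|u\|_2^2\Big)\le\frac C\lambda\log\frac1\lambda .$$
\end{itemize}
\end{thm}

\begin{remark}
The proof of Theorem \ref{th1} runs as follows. We cover the bumps of a solution by balls, and we merge these balls until they are disjoint, as in the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}. If two or more balls remain, their mutual repulsion makes a Pohozaev functional positive, which is impossible. If only one remains, the solution carries at least as much charge as a segment of the same size. The potential of a long segment diverges precisely when $\beta\le1$, and this bounds the size. The favourable sign of the Coulomb term for monotone vector fields is familiar from virial estimates, see \cite{LL}.

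The proof of Theorem \ref{th3} is a Lyapunov-Schmidt reduction in the manner of Wei and Yan \cite{WY}. For fixed $k$ and $\lambda\to0$, solutions with $k$ bumps are due to D'Aprile and Wei \cite{DW}. What we add is the uniformity in $k$. Ring-shaped equilibria of the liquid drop model are constructed in \cite{DMZ}.
\end{remark}

\begin{remark}
Some questions are not decided here. We do not know whether the factor $\log\frac1\lambda$ in Theorem \ref{th4} (ii) can be removed, whether the set in Theorem \ref{th2} (ii) is an interval, or whether ground states have constant sign. We also do not treat $\beta=1$, $p=3$. There the Nehari and Pohozaev identities give $I_\lambda(u)=\frac13\|u\|_2^2$ on $\cS_\lambda$, so the action is automatically bounded from below on solutions.
\end{remark}

\noindent\textbf{Notations:} $B_r(x)$ is the open ball with center $x$ and radius $r$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. Integrals are over $\R^3$ unless a domain is given. The letters $c$ and $C$ stand for positive constants which depend only on $p$ and $\beta$ and may change between occurrences.

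\section{Preliminary results}

In Sections 2 and 3 we assume that $0<\beta\le1$ and $2<p<p_\beta$, so that $p<3$. We fix $\lambda>0$ and $u\in\cS_\lambda$, and we write
$$\phi=\phi_u,\qquad W=1+\lambda\phi,\qquad M=\|u\|_\infty .$$
Since $|u|^2\in L^1\cap L^3$, the potential $\phi$ is bounded. The usual bootstrap gives $u\in W^{2,q}(\R^3)$ for $2\le q<\infty$. It follows that $u\to0$ at infinity, that $\phi$ is $C^1$ with bounded gradient, and that $u\in C^2$. Kato's inequality
\begin{equation}\label{kato}
\Delta|u|\ge\big(W-|u|^{p-2}\big)|u|
\end{equation}
holds in the sense of distributions, and classically where $u\ne0$.

For a bounded Lipschitz vector field $X:\R^3\to\R^3$ we set
\begin{align*}
Q_X(u)={}&\frac{\lambda\beta}4\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{\beta+2}}|u(x)|^2|u(y)|^2dxdy\\
&+\int\Big(\operatorname{Re}\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_j\bar u-\mathcal L\operatorname{div}X\Big)dx,
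\end{align*}
where $\mathcal L=\frac12|\nabla u|^2+\frac12W|u|^2-\frac1p|u|^p$.

\begin{lem}\label{lm-poh}
$Q_X(u)=0$ for every such $X$.
\end{lem}

\begin{proof}
Test \eqref{eq} with $X\cdot\nabla\bar u\in H^1(\R^3)$, take the real part and integrate by parts. The result is that the second line of $Q_X(u)$ equals $\frac\lambda2\int|u|^2X\cdot\nabla\phi\,dx$. Now insert
$$\nabla\phi(x)=-\beta\int\frac{x-y}{|x-y|^{\beta+2}}|u(y)|^2dy$$
and symmetrize in $x$ and $y$.
\end{proof}

Next we bound the charge, and hence the nonlocal term, from below.

\begin{lem}\label{lm-mass}
If $u(x)\ne0$ and $\varrho=|u(x)|^{-(p-2)/2}$, then
$$\int_{B_\varrho(x)}|u|^2dy\ge c\,\varrho^3|u(x)|^2=c\,|u(x)|^{(10-3p)/2}.$$
\end{lem}

\begin{proof}
By \eqref{kato}, the function $v(y)=|u(x+\varrho y)|/|u(x)|$ satisfies $\Delta v\ge-v^{p-1}$ and $v(0)=1$. We must show that $\int_{B_1(0)}v^2\ge c$. Let $\alpha=2/(p-2)$, let $z$ maximize $(1-|y|)^\alpha v(y)$ on the closed unit ball, and put $h=v(z)$. Then $h\ge1$ and $1-|z|\ge h^{-1/\alpha}$.

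Let $s=c_1h^{-1/\alpha}$ with $c_1\le\frac12$. On $B_s(z)\subset B_1(0)$ we have $v\le2^\alpha h$, so $v+Ch^{p-1}|y-z|^2$ is subharmonic there. The mean of $v$ over $B_s(z)$ is therefore at least $h-Ch^{p-1}s^2=(1-Cc_1^2)h$. For small $c_1$ this gives
$$\int_{B_s(z)}v^2dy\ge cs^3h^2\ge c\,h^{(10-3p)/2}\ge c .\qedhere$$
\end{proof}

\begin{lem}\label{lm-sup}
We have $M\ge1$ and $\lambda M^\kappa\le C$, where $\kappa=2-\frac12(5-\beta)(p-2)>0$. In particular $\lambda\le C$.
\end{lem}

\begin{proof}
At a maximum point $x_0$ of $|u|$, \eqref{kato} gives $1+\lambda\phi(x_0)\le M^{p-2}$. By Lemma \ref{lm-mass}, $\phi(x_0)\ge cM^2\varrho^{3-\beta}$ with $\varrho=M^{-(p-2)/2}$. Both claims follow.
\end{proof}

\begin{remark}
For $\beta=1$, Lemma \ref{lm-sup} plays the role of the inequality of Lions \cite{Li} used in \cite{JL}, by which the Coulomb and Dirichlet energies control $\int|u|^3$. That inequality has a pointwise form on solutions. Indeed \eqref{kato} gives $-\Delta|u|\le|u|^2$, whence $4\pi|u|\le\phi$, and this also bounds $M$; compare \cite{JZ}.
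\end{remark}

From now on we write
$$a\lesssim b\quad\mbox{if}\quad a\le(2+1/\lambda)^\gamma\,b\quad\mbox{for some $\gamma>0$ depending only on $p$ and $\beta$.}$$
Thus $M\lesssim1$ and $\lambda\lesssim1\lesssim\lambda$. We also fix a length $\Lambda\ge4$, which will be chosen in Lemma \ref{lm-split}. None of the constants $c$, $C$, $\gamma$ depends on $\Lambda$.

We now locate the bumps of $u$. Let
$$g(x,t)=1+\lambda\int\frac{|u(y)|^2}{(t+|x-y|)^\beta}dy,\qquad m(x)=g(x,\Lambda),\qquad r(x)=\Big(\frac2{m(x)}\Big)^{1/2}.$$
By the triangle inequality,
\begin{equation}\label{slow}
1\le m(x)\le W(x')\quad\mbox{and}\quad m(x)\le2m(x')\qquad\mbox{if }|x-x'|\le\Lambda .
\end{equation}
The set $K=\{|u|^{p-2}\ge W/2\}$ is compact and contains the maximum points of $|u|$. For $x\in K$ we have
\begin{equation}\label{radius}
M^{-(p-2)/2}\le|u(x)|^{-(p-2)/2}\le r(x)\le\sqrt2 .
\end{equation}
Choose $x_1,\dots,x_n\in K$, with $n$ as large as possible, such that the balls $B_{r(x_a)}(x_a)$ are pairwise disjoint. Put
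$$m_a=m(x_a),\qquad r_a=r(x_a),\qquad\ell_a=\Lambda\,m_a^{-1/2}.$$
Then $1\le m_a\lesssim1$, $1\lesssim r_a$ and $2r_a\le\ell_a\le\Lambda$. By maximality, each $x\in K$ satisfies $|x-x_a|<r(x)+r_a\le\Lambda$ for some $a$, and then $r(x)\le\sqrt2\,r_a$ by \eqref{slow}. Hence
\begin{equation}\label{cover}
K\subset\bigcup_aB_{3r_a}(x_a).
\end{equation}
Moreover Lemma \ref{lm-mass} and \eqref{radius} give
\begin{equation}\label{charge}
\int_{B_{r_a}(x_a)}|u|^2dx\ge c\,m_a^{\theta-1/2}\ge c,\qquad\mbox{where }\theta=\frac2{p-2}-1>1 .
\end{equation}

To each bump we attach the weight
$$w_a(x)=e^{-\sqrt{m_a}|x-x_a|/2}+\tau_a\,e^{-|x-x_a|/2},\qquad\tau_a=m_a\,e^{-(\sqrt{m_a}-1)\Lambda/2},$$
and we set $\Sigma=\sum_aw_a$. Since $\Lambda\ge4$ we have $\tau_a\le1$. Thus
\begin{equation}\label{wa}
w_a\le2e^{-|x-x_a|/2},\qquad|\nabla\log w_a|\le\frac1{r_a},\qquad w_a\ge e^{-3}\ \mbox{ on }B_{3r_a}(x_a).
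\end{equation}

\begin{lem}\label{lm-decay}
\begin{itemize}
\item[(i)] $|u|+|\nabla u|\lesssim\Sigma\lesssim1$ and $W\lesssim1$ on $\R^3$.
\item[(ii)] If $s=|x-x_a|$ and $t=|y-x_b|$ satisfy $s+t\ge\ell_a+\ell_b$, then
$$w_a(x)w_b(y)\lesssim e^{-\Lambda/4}e^{-(s+t)/4}.$$
\end{itemize}
\end{lem}

\begin{proof}
(i) The mutual distances of the $x_a$ are $\gtrsim1$, so $\Sigma\lesssim1$. For $s=|x-x_a|>0$ we have
$$\Delta w_a\le\tfrac14m_ae^{-\sqrt{m_a}s/2}+\tfrac14\tau_ae^{-s/2}.$$
If $s\le\Lambda$, the right side is at most $\frac14Ww_a$ by \eqref{slow}. If $s>\Lambda$, then $m_ae^{-\sqrt{m_a}s/2}\le\tau_ae^{-s/2}$, and it is at most $\frac12w_a$. Hence $\Delta\Sigma\le\frac12W\Sigma$ outside $K$. On the other hand, $\Delta|u|\ge\frac12W|u|$ outside $K$. By \eqref{cover} and \eqref{wa}, the function $|u|-e^3M\Sigma$ is nonpositive on $K$, and it tends to $0$ at infinity. It cannot have a positive maximum outside $K$. Therefore $|u|\le e^3M\Sigma$.

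Since $x_a\in K$, we have $\lambda\phi(x_a)\le2M^{p-2}$. Together with \eqref{charge} this gives
$$\sum_b(1+|x_a-x_b|)^{-\beta}\le C\phi(x_a)\lesssim1 .$$
Given $x\in\R^3$, let $x_a$ be a nearest point to $x$, so that $|x_a-x_b|\le2|x-x_b|$ for all $b$. As $|u|^2\lesssim\Sigma$, we find
$$\phi(x)\lesssim\sum_b(1+|x-x_b|)^{-\beta}\lesssim1 .$$
Thus $W\lesssim1$ and $|\Delta u|\lesssim|u|$. Finally let $\varrho=\min_ar_a\gtrsim1$. By \eqref{wa}, $\Sigma\le e\,\Sigma(x)$ on $B_\varrho(x)$. The interior gradient estimate on this ball gives $|\nabla u(x)|\lesssim\Sigma(x)$.

(ii) We may assume that $s\ge\ell_a$. Then both $\sqrt{m_a}\,s$ and $(\sqrt{m_a}-1)\Lambda+s$ are at least $\sqrt{m_a}\,\ell_a=\Lambda$, so $w_a(x)\le2m_ae^{-\Lambda/2}$. Take the geometric mean of this bound and the first bound in \eqref{wa}, and use \eqref{wa} for $w_b$.
\end{proof}

\section{Proofs of the main results}

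The key step shows that a solution cannot split into separate clusters.

\begin{lem}\label{lm-split}
Let $\Lambda=\gamma_0\log(2+1/\lambda)$, where $\gamma_0\ge6$ is large enough in terms of $p$ and $\beta$. Suppose that pairwise disjoint closed balls are given, and that each $\overline{B_{\ell_a}(x_a)}$ lies in one of them. Then all the $\overline{B_{\ell_a}(x_a)}$ lie in the same one.
\end{lem}

\begin{proof}
Let $z_a$ and $R_a$ be the center and the radius of the given ball that contains $\overline{B_{\ell_a}(x_a)}$. Put $d_{ab}=|x_a-x_b|$ and
$$T=\sum_{a,b}|z_a-z_b|\,(1+d_{ab})^{-\beta-2}.$$
We have to prove that $T=0$. We apply Lemma \ref{lm-poh} with
$$X=\sum_a\chi_az_a,\qquad\chi_a=\frac{w_a}\Sigma .$$

\emph{The local terms.} Differentiating, we find
$$DX=\sum_{a,b}\chi_a\chi_b\,(z_a-z_b)\otimes\nabla\log w_a .$$
By Lemma \ref{lm-decay} (i) we have $|\nabla u|^2+|\mathcal L|\lesssim\Sigma^2$. So the second line of $Q_X(u)$ is, in absolute value,
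$$\lesssim\int|DX|\,\Sigma^2dx\lesssim\sum_{a,b}|z_a-z_b|\int w_aw_b\,dx .$$
If $z_a\ne z_b$, then $|x-x_a|+|x-x_b|\ge d_{ab}\ge\ell_a+\ell_b$ for every $x$. Lemma \ref{lm-decay} (ii) then gives $\int w_aw_b\lesssim e^{-\Lambda/4}e^{-d_{ab}/8}$. Hence the second line of $Q_X(u)$ is $\lesssim e^{-\Lambda/4}T$ in absolute value.

\emph{The nonlocal term.} Let $\rho_a=\chi_a|u|^2$. By Lemma \ref{lm-decay} (i), \eqref{charge} and \eqref{wa},
\begin{equation}\label{rho}
\rho_a\lesssim w_a,\qquad\int_{B_{r_a}(x_a)}\rho_a\,dx\gtrsim1 .
\end{equation}
Since $X(x)-X(y)=\sum_{a,b}\chi_a(x)\chi_b(y)(z_a-z_b)$, the double integral in $Q_X(u)$ equals $\sum_{a,b}F_{ab}$, where
$$F_{ab}=\iint\frac{(z_a-z_b)\cdot(x-y)}{|x-y|^{\beta+2}}\rho_a(x)\rho_b(y)\,dxdy .$$
Fix $a,b$ with $z_a\ne z_b$, and write $d=d_{ab}$, $s=|x-x_a|$, $t=|y-x_b|$. We have $|z_a-z_b|>R_a+R_b$, $|x-z_a|\le R_a-\ell_a+s$ and $|y-z_b|\le R_b-\ell_b+t$. Therefore
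\begin{equation}\label{mono}
(z_a-z_b)\cdot(x-y)\ge|z_a-z_b|\,(\ell_a+\ell_b-s-t).
\end{equation}

On $B_{r_a}(x_a)\times B_{r_b}(x_b)$ the right side of \eqref{mono} is at least $|z_a-z_b|(r_a+r_b)$, and $|x-y|\le d+3$. By \eqref{rho}, the positive part of the integrand of $F_{ab}$ has integral
$$\gtrsim|z_a-z_b|\,(1+d)^{-\beta-2}.$$

By \eqref{mono} the integrand can be negative only where $s+t>\ell_a+\ell_b$. By \eqref{rho} and Lemma \ref{lm-decay} (ii), its negative part has integral
$$\lesssim e^{-\Lambda/4}|z_a-z_b|\iint\frac{\min(s+t,|x-y|)}{|x-y|^{\beta+2}}\,e^{-(s+t)/4}dxdy .$$
The last integral is at most $C(1+d)^{-\beta-2}$. This is clear on the region $|x-y|\ge(1+d)/4$, where we bound the minimum by $s+t$. On the complement we have $s+t\ge(3d-1)/4$. There we bound the minimum by $|x-y|$ and use that $|x|^{-\beta-1}$ is locally integrable, which gives a contribution of at most $Ce^{-3d/32}$.

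\emph{Conclusion.} Summing over $a$ and $b$, we obtain, for some $\gamma$ independent of $\Lambda$,
$$0=Q_X(u)\ge\Big((2+1/\lambda)^{-\gamma}-(2+1/\lambda)^{\gamma}e^{-\Lambda/4}\Big)T .$$
If $\gamma_0>8\gamma$ the factor in front of $T$ is positive, so $T=0$.
\end{proof}

We keep this value of $\Lambda$. The next lemma bounds the size of a single cluster.

\begin{lem}\label{lm-size}
The points $x_a$ lie in a closed ball of radius $R=\sum_a\ell_a$, and
$$R\le\Lambda\exp(C\Lambda/\lambda).$$
\end{lem}

\begin{proof}
Start from the $n$ balls $\overline{B_{\ell_a}(x_a)}$. As long as two balls of the collection meet, replace them by a closed ball that contains both and whose radius is the sum of their radii. Each ball that occurs in this process comes from a set $A$ of indices. It contains $\overline{B_{\ell_a}(x_a)}$ for $a\in A$, and its radius is $\sum_{a\in A}\ell_a$. The process ends with disjoint balls. By Lemma \ref{lm-split} only one is left, and its radius is $R$.

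We may assume that $R>\Lambda$. Undo the mergers, passing each time to the larger of the two balls that were merged. This gives a decreasing chain of balls in which each radius is at least half the previous one. The chain ends with an initial ball, of radius at most $\Lambda$, whose center we call $x_*$.

Let $t\in[\Lambda,R]$. Some ball of the chain has radius in $[t,2t]$, and it is contained in $\overline{B_{4t}(x_*)}$. If $A$ is its index set, then $\sum_{a\in A}\ell_a\ge t$. Write $g(t)=g(x_*,t)$. For $a\in A$ and all $y$ we have $\Lambda+|x_a-y|\le5(t+|x_*-y|)$, so that $m_a\ge g(t)/5$. Since $m_a^{-1/2}=\ell_a/\Lambda$ and the balls $B_{r_a}(x_a)$ are disjoint, \eqref{charge} gives
$$\int_{B_{4t}(x_*)}|u|^2dx\ge\frac c\Lambda\sum_{a\in A}m_a^\theta\,\ell_a\ge\frac c\Lambda\,g(t)^\theta\,t .$$
Consequently
$$-g'(t)=\lambda\beta\int\frac{|u(y)|^2}{(t+|x_*-y|)^{\beta+1}}dy\ge\frac{c\lambda}\Lambda\,\frac{g(t)^\theta}{t^\beta}\qquad\mbox{for }\Lambda\le t\le R .$$
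Divide by $g^\theta$ and integrate. Since $g\ge1$, $\theta>1$ and $\beta\le1$, we get
$$\log\frac R\Lambda\le\int_\Lambda^R\frac{dt}{t^\beta}\le\frac{C\Lambda}\lambda .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $\ell_a\gtrsim1$, we have $n\lesssim R$. By Lemma \ref{lm-decay} (i),
$$\|u\|_{H^1}^2\lesssim\int\Sigma\,dx\lesssim n\lesssim R .$$
Point (i) follows from Lemma \ref{lm-size}, the value of $\Lambda$ and the bound $\lambda\le C$.

By Lemma \ref{lm-size} and \eqref{wa} we also have $\Sigma(x)\le2ne^Re^{-|x-x_1|/2}$. For $\lambda\ge\lambda_0$ both $n$ and $R$ are bounded in terms of $\lambda_0$, so Lemma \ref{lm-decay} (i) gives Point (ii).

For Point (iii), translate $u_j$ so that $x_*=0$ in (ii). The functions $u_j$ and $\Delta u_j$ are uniformly bounded, so a subsequence converges in $C^1_{loc}$ to some $u$. By (ii) the convergence also holds in $H^1(\R^3)$ and in $L^\infty(\R^3)$. Thus $u$ solves \eqref{eq}, and $\|u\|_\infty\ge1$ by Lemma \ref{lm-sup}.
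\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The functional $I_\lambda$ is continuous and translation invariant. If $\cS_\lambda\ne\emptyset$, Theorem \ref{th1} (iii) applied to a minimizing sequence yields a ground state. For small $\lambda$ we have $\cS_\lambda\neq\emptyset$ by Theorem \ref{th3}, whose proof is independent of this section, or by \cite{R} when $\beta=1$. The set $\{\lambda>0:\cS_\lambda\ne\emptyset\}$ is bounded by Lemma \ref{lm-sup} and closed in $(0,\infty)$ by Theorem \ref{th1} (iii). Hence it has a largest element.
\end{proof}

\section{On solutions with many bumps}

In this section $0<\beta<3$ and $2<p<6$, and all functions are real valued. With $f(s)=s_+^{p-1}$ we set
\begin{gather*}
\cN(u)=-\Delta u+u+\lambda\phi_uu-f(u),\qquad D(\rho,\rho')=\iint\frac{\rho(x)\rho'(y)}{|x-y|^\beta}dxdy,\\
J_0(u)=\frac12\|u\|_{H^1}^2-\frac1p\int u_+^p\,dx,\qquad J(u)=J_0(u)+\frac\lambda4D(u^2,u^2).
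\end{gather*}
We use the following classical facts \cite{BL,GNN,Kw,We}. The equation $-\Delta U+U=U^{p-1}$ has a smooth positive radial solution with
$$U\ge\frac{c\,e^{-|x|}}{1+|x|},\qquad U+|\nabla U|+|D^2U|\le Ce^{-|x|},$$
and the kernel of $-\Delta+1-f'(U)$ in $L^2(\R^3)$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.

For $k\ge2$ and $\ell\ge1$ consider the regular polygon of side $\ell$ with vertices
$$y_j=R\Big(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0\Big),\qquad0\le j<k,\qquad R=\frac\ell{2\sin(\pi/k)} .$$
For $1\le j\le k/2$ the distances $d_j=|y_j-y_0|$ satisfy $d_j=d_{k-j}\ge\ell\max(1,2j/\pi)$. Hence, for each $t>0$,
\begin{equation}\label{sum}
\sum_{j\ne0}e^{-td_j}\le C_t\,e^{-t\ell}.
\end{equation}
The number $\sigma=\sum_{j\ne0}(\ell/d_j)^\beta$ does not depend on $\ell$, and $1\le\sigma\le C\sum_{j=1}^kj^{-\beta}$. It therefore suffices to prove Theorem \ref{th3} when
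$$\eps=\lambda\sigma$$
is small. All constants below are independent of $k$, $\ell$ and $\lambda$.

Let $\eta=\frac14\min(p-2,1)$ and $r(x)=\min_j|x-y_j|$, and define
$$U_j=U(\cdot-y_j),\quad V=\sum_jU_j,\quad Z_j=\partial_RU_j,\quad Z=\sum_jZ_j,\quad E=\sum_je^{-\eta|x-y_j|}.$$
Write $G=(-\Delta+1)^{-1}$, the convolution with $e^{-|x|}/(4\pi|x|)$. Then
\begin{equation}\label{E}
\begin{gathered}
e^{-\eta r}\le E\le C,\qquad\int E\,dx\le Ck,\qquad GE\le CE,\qquad|x|^{-\beta}\ast E\le C\sigma,\\
V+|Z|+|\partial_RZ|\le CE,\qquad V\le Ce^{-r/2}.
\end{gathered}
\end{equation}
For the bound on $|x|^{-\beta}\ast E$, note that this function is at most $C\sum_j(1+|x-y_j|)^{-\beta}$, and that $|x-y_j|\ge d_j/2$ if $y_0$ is a nearest vertex to $x$.

Let $\cX$ be the Banach space of continuous functions that are even in $x_2$ and in $x_3$, invariant under the rotation of angle $2\pi/k$ about the $x_3$-axis, and have finite norm $\|\psi\|_*=\sup|\psi|/E$. For fixed $k$ this space does not depend on $\ell$.

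If $y_0$ is a nearest vertex to $x$, then $|x-y_j|\ge\max(d_j/2,d_j-r)\ge\frac{1+\eta}2d_j-\eta r$. Since $V^{p-2}\le Ce^{-2\eta r}$, \eqref{sum} gives
\begin{equation}\label{err}
0\le V^{p-1}-\sum_jU_j^{p-1}\le(p-1)V^{p-2}\sum_{j\ne0}U_j\le Ce^{-(1+\eta)\ell/2}E .
\end{equation}
By symmetry the resulting bound holds everywhere. Together with \eqref{E} it yields
\begin{equation}\label{delta}
\|\cN(V)\|_*\le C\delta,\qquad\mbox{where }\delta=e^{-(1+\eta)\ell/2}+\eps .
\end{equation}

\begin{lem}\label{lm-lin}
Let $L=-\Delta+1-f'(V)$. If $\ell$ is large enough, independently of $k$, then for each $h\in\cX$ the problem
$$L\psi=h+\mu Z,\qquad\int\psi Z\,dx=0$$
has a unique solution $(\psi,\mu)\in\cX\times\R$, and $\|\psi\|_*+|\mu|\le C\|h\|_*$.
\end{lem}

\begin{proof}
Suppose that the estimate fails. Then there is a sequence of solutions, with arbitrary $k$, such that $\ell\to\infty$, $\|h\|_*\to0$ and $\|\psi\|_*+|\mu|=1$. By \eqref{sum}, the translates by $y_0$ of $V$, $Z$ and $E$ converge locally uniformly to $U$, $-\partial_1U$ and $e^{-\eta|x|}$. Along a subsequence, $\mu\to\mu_\infty$ and $\psi(\cdot+y_0)\to\psi_\infty$ locally uniformly. The limit is even in $x_2$ and $x_3$, and
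$$|\psi_\infty|\le e^{-\eta|x|},\qquad(-\Delta+1-f'(U))\psi_\infty=-\mu_\infty\partial_1U .$$
Testing with $\partial_1U$ gives $\mu_\infty=0$. So $\psi_\infty$ is a multiple of $\partial_1U$. By symmetry $\int\psi Z_0=\frac1k\int\psi Z=0$, hence $\psi_\infty=0$.

Thus $\psi\to0$ uniformly on each set $\{r\le t\}$. As $f'(V)\le Ce^{-2\eta r}$, it follows that $\|f'(V)\psi\|_*\to0$. But $\psi=G(f'(V)\psi+h+\mu Z)$, so $\|\psi\|_*\to0$. This is a contradiction.

For fixed $k$ and $\ell$, the operator $\psi\mapsto G(f'(V)\psi)$ is compact on $\cX$. Indeed it maps the unit ball to functions that are uniformly Lipschitz and $O(e^{-2\eta|x|})$. Existence now follows from uniqueness by the Fredholm alternative.
\end{proof}

\begin{lem}\label{lm-red}
If $\delta$ is small enough, there is $(\psi,\mu)\in\cX\times\R$, of class $C^1$ in $\ell$, such that
$$\cN(V+\psi)=\mu Z,\qquad\int\psi Z\,dx=0,\qquad\|\psi\|_*+|\mu|\le C\delta .$$
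The function $\Phi(\ell)=J(V+\psi)$ is $C^1$ and satisfies $|\Phi(\ell)-J(V)|\le Ck\delta^2$. If $\Phi'(\ell)=0$, then $\mu=0$.
\end{lem}

\begin{proof}
Write $\cN(V+\psi)=\cN(V)+L\psi+\mathcal R(\psi)$, where
$$\mathcal R(\psi)=f(V)+f'(V)\psi-f(V+\psi)+\lambda\big(\phi_{V+\psi}(V+\psi)-\phi_VV\big).$$
The function $f'$ is locally H\"older continuous with exponent $4\eta$. By \eqref{E}, $\mathcal R:\cX\to\cX$ is $C^1$, with $\mathcal R(0)=0$ and
$$\|\mathcal R'(\psi)\|\le C\big(\|\psi\|_*^{4\eta}+\eps\big)\qquad\mbox{for }\|\psi\|_*\le1 .$$
By Lemma \ref{lm-lin} and \eqref{delta}, for small $\delta$ the problem is a fixed point equation for a contraction on a ball of $\cX$ of fixed small radius. The fixed point satisfies the stated bound.

With $u=V+\psi$ the equation reads $u=G(f(u)-\lambda\phi_uu+\mu Z)$. Together with the constraint, this is a $C^1$ equation in $(\ell,\psi,\mu)$. Its linearization in $(\psi,\mu)$ is invertible, by Lemma \ref{lm-lin} and the bound on $\mathcal R'$. The implicit function theorem and the uniqueness of the fixed point give the $C^1$ dependence on $\ell$ in $\cX\times\R$. The formula for $u$ then gives it in $H^1(\R^3)$.

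The equation shows that $\|L\psi\|_*\le C\delta$, so $\|\cN(V+t\psi)\|_*\le C\delta$ for $0\le t\le1$. Hence
$$|\Phi(\ell)-J(V)|\le\int_0^1\!\!\int|\cN(V+t\psi)\,\psi|\,dx\,dt\le C\delta^2\int E^2dx\le Ck\delta^2 .$$
Finally, differentiating the constraint $\int\psi Z=0$, we find
$$\Phi'(\ell)=\mu\int Z\,\partial_\ell(V+\psi)\,dx=\mu\,\frac{dR}{d\ell}\Big(\int Z^2dx-\int\psi\,\partial_RZ\,dx\Big).$$
For large $\ell$ we have $\int Z^2=k\int ZZ_0\ge ck$, while $|\int\psi\,\partial_RZ|\le Ck\delta$. So the bracket is positive when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We first estimate $J(V)$. Let $P=\sum_{i\ne j}\int U_i^{p-1}U_j\,dx$. The bounds on $U$ and \eqref{sum} give $ck\,e^{-\ell}/\ell\le P\le Ck\,e^{-\ell/2}$. The equation for $U$ gives $\|V\|_{H^1}^2=k\|U\|_{H^1}^2+P$. By convexity, as in \cite{BaL},
$$V^p=\sum_iU_iV^{p-1}\ge\sum_iU_i^p+(p-1)\sum_{i\ne j}U_i^{p-1}U_j .$$
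Therefore
\begin{equation}\label{J1}
J_0(V)\le kJ_0(U)-\Big(\frac12-\frac1p\Big)P\le kJ_0(U)-ck\,\frac{e^{-\ell}}\ell .
\end{equation}
Multiplying \eqref{err} by $V$ and integrating, we also get
\begin{equation}\label{J2}
|J_0(V)-kJ_0(U)|\le Ck\,e^{-\ell/2}.
\end{equation}
Next, $\phi_V\le C\sigma$ and $0\le\int(V^2-\sum_jU_j^2)\le Cke^{-\ell/2}$. Moreover $d_j^\beta D(U_0^2,U_j^2)\to\|U\|_2^4$ as $d_j\to\infty$. It follows that $\lambda D(V^2,V^2)\le Ck\eps$ and that, as $\ell\to\infty$,
\begin{equation}\label{J3}
\frac\lambda kD(V^2,V^2)=\lambda D(U^2,U^2)+\big(\|U\|_2^4+o(1)\big)\,\eps\,\ell^{-\beta},
\end{equation}
uniformly in $k$ and $\lambda$.

Now put $H(\ell)=\Phi(\ell)/k-J(U)$. By \eqref{J1} and Lemma \ref{lm-red},
$$H(\ell)\le-c\,\frac{e^{-\ell}}\ell+Ce^{-(1+\eta)\ell}+C\eps .$$
Fix $\ell_1$ so large that, for all small $\eps$, Lemma \ref{lm-red} applies on $[\ell_1,\infty)$ and $H(\ell_1)<0$. Let $\ell_2=\eps^{-1/4}$. For $\ell\in\{\ell_2,2\ell_2\}$ we have $\eps\ell^{-\beta}\ge c\,\eps^{7/4}$, which is much larger than $e^{-\ell/2}+\delta^2$. So \eqref{J2}, \eqref{J3} and Lemma \ref{lm-red} give, for these two values,
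$$H(\ell)=\big(\tfrac14\|U\|_2^4+o(1)\big)\,\eps\,\ell^{-\beta}\qquad\mbox{as }\eps\to0,$$
uniformly in $k$. Thus $H(\ell_2)>\max\{H(\ell_1),H(2\ell_2)\}$ when $\eps$ is small, and $\Phi$ has a critical point in $(\ell_1,2\ell_2)$.

At this point $u=V+\psi$ solves $\cN(u)=0$. If $\ell_1$ is large and $\eps$ is small, then
$$\|u\|_2\ge\|V\|_2-C\delta\sqrt k\ge c\sqrt k .$$
Testing the equation with the negative part of $u$ gives $u\ge0$, and $u>0$ by the strong maximum principle. So $u$ solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
If $\beta\le1$, then $\cS_\lambda$ is bounded by Theorem \ref{th1}. If $\beta>1$ and $\lambda\sum_{j\ge1}j^{-\beta}\le\eps_0$, then Theorem \ref{th3} applies to every $k\geq2$, and $\cS_\lambda$ is unbounded. This proves Point (i).

Let $\beta=1$. The maximum in Point (ii) is attained by Theorem \ref{th1} (iii), and the upper bound is Theorem \ref{th1} (i). For the lower bound apply Theorem \ref{th3} with $k$ equal to the integer part of $\exp(\eps_0/\lambda-1)$. This is allowed because $\sum_{j\le k}1/j\le1+\log k$.
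\end{proof}

\end{document}
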